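\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\rhobar}{{\overline{\rho}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Fermat equation over $\Q(\sqrt{5})$ and $\Q(\sqrt{17})$ revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11D41; Secondary: 11F80, 11A15}

\begin{document}

\begin{abstract}
We give short proofs of Fermat's Last Theorem over $\Q(\sqrt5)$ for every prime exponent $p\ge5$, and over $\Q(\sqrt{17})$ for prime exponents $p\equiv5,7\pmod 8$. Chen, Efemwonkieke and Sun proved the second statement, and the first for a set of primes of density $5/8$. We start from the same level lowering results as they do. We then finish with a calculation modulo $4$ of two Hilbert symbols over $\Q(\sqrt5)$, and a calculation modulo $3$ of one norm from $\Q(\sqrt{17})$, both done by hand.
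\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The method by which Wiles and Taylor--Wiles \cite{Wiles, TW} settled the Fermat equation
\begin{equation}\label{fermat}
a^p+b^p+c^p=0
\end{equation}
over $\Q$ is also available over real quadratic fields. Jarvis and Meekin \cite{JM} carried it out over $\Q(\sqrt2)$, and Freitas and Siksek \cite{FS} over $\Q(\sqrt d)$ for all squarefree $3\le d\le 23$ other than $5$ and $17$. More recently, Freitas and Kraus \cite{FK} treated all sufficiently large exponents for a set of $d$ of density one. Their new cases have $d\equiv 5\pmod 8$ and $d>5$.

This paper concerns $K=\Q(\sqrt5)$ and $K=\Q(\sqrt{17})$. Over these fields level lowering leaves one newform, and a further argument is needed. A solution $(a,b,c)\in K^3$ of \eqref{fermat} is called \emph{non-trivial} when $abc\ne0$, and \emph{primitive} when $a,b,c$ lie in the ring of integers $\calO_K$ and generate the unit ideal. Both rings are principal, so nothing is lost by considering only primitive solutions.

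\begin{theorem}\label{main-5}
For every prime $p\ge5$, all solutions of \eqref{fermat} in $\Q(\sqrt5)$ satisfy $abc=0$.
\end{theorem}

Kraus \cite{Kraus} proved this for $p<10^7$. Chen, Efemwonkieke and Sun \cite{CES} proved it for $p\equiv5,7\pmod 8$ and for $p\equiv19,41\pmod{48}$. As far as we know, the statement for all $p$, or even for all large $p$, is new. We also give a shorter proof of the other main result of \cite{CES}.

\begin{theorem}\label{main-17}
For every prime $p\equiv5,7\pmod8$, all solutions of \eqref{fermat} in $\Q(\sqrt{17})$ satisfy $abc=0$.
\end{theorem}

The same conclusion for primes $p\ge5$ with $p\equiv3,5\pmod8$ is \cite[Theorem 2]{FS}. As observed in \cite{CES}, the two results combine as follows.

\begin{corollary}
For every prime $p\ge 5$ with $p\not\equiv1\pmod8$, all solutions of \eqref{fermat} in $\Q(\sqrt{17})$ satisfy $abc=0$.
\end{corollary}

For $p=5,7,11$ \cite[Theorem 5.1]{GR} and $p=13$ \cite{Tzermias}, every non-trivial solution in a quadratic field is proportional to a permutation of $(1,\zeta_3,\zeta_3^2)$, where $\zeta_3$ is a primitive cube root of unity. We may therefore suppose $p\ge17$. To a non-trivial primitive solution we attach the Frey curve
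\[
E_0: Y^2=X(X-a^p)(X+b^p)
\]
and the Galois representation $\rhobar_{E_0,p}$ on its $p$-torsion. What we need about $\rhobar_{E_0,p}$, including the lists of newforms, is quoted from \cite{Kraus} and \cite{FS} in Propositions~\ref{modular-5} and~\ref{modular-17}. These results are also the starting point of \cite{CES}.

The simplification is in the elimination of the remaining newform. In \cite{CES} this takes two general reciprocity theorems over cyclotomic extensions of $K$, and computer searches through triples modulo $3$ and $21$, the latter for exponents modulo $384$. Here we never leave $K$. Over $\Q(\sqrt5)$, the level of the newform determines the ratios of $a^p,b^p,c^p$ modulo $4$, up to order. For each $p$ we write down a Hilbert symbol which is then $-1$ at $2$ and $1$ at every other place, against the product formula. No Hecke eigenvalue is used. Over $\Q(\sqrt{17})$, we use only that the prime factors of $c^2-ab$ have norm $1$ modulo $3$, and no reciprocity law is needed.

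\section{Acknowledgements}

The strategy of completing the modular method by a reciprocity argument is taken from \cite{CES}, which builds on Chen--Siksek \cite{CS} and Bennett--Chen--Dahmen--Yazdani \cite{BCDY}. The condition on $c^2-ab$ in Lemma~\ref{norm} is the case $r=1$ of the constraint in \cite{CES}, and it is used there for the same purpose; only the proof is different. We do not rely on any result of that paper.

The first symbol in Theorem~\ref{symbols} is the element $\{1-x,1-y\}$ studied by Ross \cite{Ross} in the $K$-theory of Fermat curves. The second was suggested by taking norms of its twists by roots of unity, in the manner of the $K_2$-valued cocycle of Sharifi and Venkatesh \cite{SV}. Choosing an auxiliary integer in terms of the exponent, in a quadratic reciprocity argument for the Fermat equation, goes back to Terjanian \cite{Terjanian}.

\section{Proof of Theorem~\ref{main-5}}

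Let $K=\Q(\sqrt5)$ and $u=(1+\sqrt5)/2$, so that $u^2=u+1$. The ideal $\FP=2\calO_K$ is prime, with residue field $\F_4$. All congruences modulo $4$ between elements of $K$ are taken in the completion $\calO_\FP$. The unit $u$ has order $3$ modulo $2$, and $u^3=1+2u\not\equiv\pm1\pmod 4$ has square $1$ modulo $4$. Hence the group $(\calO_\FP/4)^\times$, of order $12$, is given by
\begin{equation}\label{units}
(\calO_\FP/4)^\times=\langle-1\rangle\times\langle u\rangle,\qquad u\text{ of order }6.
\end{equation}

Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{fermat} with $p\ge17$.

\begin{proposition}[Kraus]\label{modular-5}
After permuting $a,b,c$ and multiplying them by a common unit, one of the following holds, where $r$ is the exponent of $\FP$ in the conductor of $E_0$:
\begin{enumerate}
\item $2\mid a$, and $r=1$;
\item $(a^p,b^p)\equiv(u,1+2u)\pmod4$, and $r=2$;
\item $(a^p,b^p)\equiv(3,u^2)$, $(1,u)$ or $(1,u^2+2u)\pmod4$, and $r=3$.
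\end{enumerate}
The representation $\rhobar_{E_0,p}$ arises from a Hilbert newform of parallel weight $2$, trivial character and level $\FP^r$. There is no such newform for $r=1$ or $r=2$.
\end{proposition}

\begin{proof}
The three cases are in \cite[Lemme 1]{Kraus}, and $r$ is found in the proof of \cite[Lemme 3]{Kraus}. The last two assertions are in \cite[\S7 and \S7.1]{Kraus}.
\end{proof}

We are therefore in case (3), where $(a^p,b^p,c^p)$ is congruent modulo $4$ to
\[
-(1,-u^2,u),\qquad (1,u,-u^2)\qquad\text{or}\qquad -u^{-2}(-u^2,u,1),
\]
respectively. Reorder $a,b,c$ so that $(a^p,b^p,c^p)$ is congruent to a unit multiple of $(-u^2,u,1)$. Then $x=-a/c$ and $y=-b/c$ are units at $\FP$, and
\begin{equation}\label{xy}
x^p+y^p=1,\qquad x^p\equiv u^2,\quad y^p\equiv-u\pmod4.
\end{equation}

For a place $v$ of $K$, the Hilbert symbol $(\alpha,\beta)_v$ is $1$ if the conic $Z^2=\alpha X^2+\beta Y^2$ has a point over $K_v$, and $-1$ otherwise.

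\begin{lemma}\label{dyadic}
If $\alpha\equiv-1$ and $\beta\equiv u\pmod4$, then $(\alpha,\beta)_\FP=-1$.
\end{lemma}

\begin{proof}
A point on the conic gives $X,Y,Z\in\calO_\FP$, not all even, with
\[
X^2+Z^2\equiv uY^2\pmod4.
\]
Here $X$ and $Z$ are not both even, since otherwise $Y$ would be even too. The squares modulo $4$ are $0,1,u^2,u^4$, and $1+u^2+u^4=4u^2\equiv0$. So the left side has the form $\pm u^{2j}$ or $2u^{2j}$. The right side is $0$ or an odd power of $u$. This is impossible by \eqref{units}.
\end{proof}

We now contradict Theorem~\ref{symbols}, which is proved in the next section.

\medskip

Case $p\equiv5\pmod6$:

By \eqref{units} and \eqref{xy} we have $x\equiv u^{-2}$ and $y\equiv-u^{-1}\pmod4$. Thus $1-x\equiv u^{-1}$ and $1-y\equiv u$. The identity $(\alpha,\beta)_\FP=(-\alpha\beta,\beta)_\FP$ and Lemma~\ref{dyadic} give $(1-x,1-y)_\FP=-1$, contrary to Theorem~\ref{symbols}(1).

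\medskip

Case $p\equiv1\pmod6$:

Now $x\equiv u^2$ and $y\equiv-u\pmod4$. Write
\[
1-p=mw,\qquad m=(-2)^e,\qquad w\text{ odd}.
\]
Then $e\ge1$, so $m\equiv4\pmod6$. Also $3\mid w$, so $w\equiv3\pmod6$. Hence
\[
s=yx^{-m}\equiv-u^{-1},\qquad t=xy^{-w}\equiv-u^{-1}\pmod4.
\]
As $1+u^{-1}=u$, we get $s(1-s)\equiv-1$ and $1-t\equiv u$. In particular $s,t\ne1$. Lemma~\ref{dyadic} gives $(s(1-s),1-t)_\FP=-1$, contrary to Theorem~\ref{symbols}(2).

\medskip

Both cases are impossible, and Theorem~\ref{main-5} follows. \qed

\section{Reciprocity constraints at 2}

We use the following standard properties of the Hilbert symbol over a number field; see \cite[Chapter V, \S3 and Chapter VI, \S8]{Neukirch}. It is symmetric and bimultiplicative, it depends only on square classes, and $(\alpha,-\alpha)_v=(\alpha,1-\alpha)_v=1$. At a real place it equals $-1$ exactly when both entries are negative. At a finite place $v\nmid2$ it equals $1$ when both entries are units. Finally, $\prod_v(\alpha,\beta)_v=1$ for $\alpha,\beta\in K^\times$. Recall also that at a finite place $v\nmid 2$, a unit whose residue is a square is itself a square, by Hensel's lemma.

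\begin{theorem}\label{symbols}
Let $K$ be a totally real field with only one prime $\FP$ above $2$. Let $p\ge3$ be odd, and let $x,y\in K^\times$ satisfy $x^p+y^p=1$.
\begin{enumerate}
\item We have $(1-x,1-y)_\FP=1$.
\item Let $1-p=mw$, where $m$ is an even integer and $w\ne1$ is an odd integer. Put $s=yx^{-m}$ and $t=xy^{-w}$. If $s,t\ne1$, then $(s(1-s),1-t)_\FP=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the product formula, it is enough to show that each symbol is $1$ at every place $v\ne\FP$. Write $\sim$ for equality up to squares in $K_v^\times$. If $v$ is finite, the equation $x^p+y^p=1$ shows that either $x$ and $y$ are both units at $v$, or
\begin{equation}\label{valuations}
(v(x),v(y))=(k,0),\quad(0,k)\quad\text{or}\quad(-k,-k),\qquad\text{with }k>0.
\end{equation}

(1) At a real place, $x$ and $y$ cannot both exceed $1$, so the symbol is $1$. Let $v$ be finite. If $x$ and $y$ are units, then so are $1-x$ and $1-y$, since they divide $y^p$ and $x^p$ respectively. In the first two cases of \eqref{valuations}, one of $1-x$, $1-y$ is a square. In the third, $1-x\sim-x$ and $1-y\sim-y$. Moreover $-y\sim x$, because $(-y/x)^p=1-x^{-p}$ is a square. The symbol is then $(-x,x)_v=1$.

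(2) Note that $m$ and $w$ have opposite signs. We have $s^wt=x^p$ and $st^m=y^p$, so
\begin{equation}\label{st}
s^wt+st^m=1.
\end{equation}

Suppose that $v$ is real and both entries of the symbol are negative. Then $t>1$, and either $s<0$ or $s>1$. If $s<0$, both terms on the left of \eqref{st} are negative. If $s>1$, both are positive, and one exceeds $1$ because one of $m,w$ is positive. Neither is possible.

Suppose that $v$ is finite and $x,y$ are units. Then $s,t$ are units, and we reduce \eqref{st} to the residue field. If $s\equiv1$, then $1-t\equiv t^m$, so $1-t$ is a square. If $t\equiv1$, then $s(1-s)\equiv s^{w+1}$, so $s(1-s)$ is a square. Otherwise both entries are units. In each case the symbol is $1$.

Suppose finally that \eqref{valuations} holds. Then, respectively,
\[
(v(s),v(t))=(-mk,k),\quad(k,-wk)\quad\text{or}\quad((m-1)k,(w-1)k).
\]
In each pair both numbers are non-zero and at least one is positive. If $v(t)>0$, then $1-t$ is a square. Otherwise $v(t)<0<v(s)$, so $s(1-s)\sim s\sim y$ and $1-t\sim-t\sim-xy$. The symbol is then
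\[
(y,-xy)_v=(y,x)_v=(y^p,1-y^p)_v=1.\qedhere
\]
\end{proof}

\begin{remark}
The newform of level $\FP^3$ over $\Q(\sqrt5)$ comes from the unit equation $u^2+(-u)=1$, which solves \eqref{xy} with $p=1$. A proof for all primes must therefore distinguish $p$ from $1$, even when $p-1$ is highly divisible. Ours does so through the factorization $1-p=(-2)^ew$ with $w$ odd, which exists precisely when $p\ne1$.
\end{remark}

\section{Proof of Theorem~\ref{main-17}}

Let $K=\Q(\sqrt{17})$. The ideal $\Fq_3=3\calO_K$ is prime, with residue field $\F_9=\F_3(i)$, where $i$ is the image of $\sqrt{17}$ and $i^2=-1$. The non-zero squares in $\F_9$ are $\pm1,\pm i$. Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{fermat} with $p\ge17$, and put $(A,B,C)=(a^p,b^p,c^p)$.

\begin{proposition}[Freitas--Siksek]\label{modular-17}
After multiplying $a,b,c$ by a common unit, we have $\rhobar_{E_0,p}\simeq\rhobar_{E,p}$, where $E$ is the curve of conductor $2\calO_K$ given by
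\[
E:Y^2=X\bigl(X-4+\sqrt{17}\bigr)\Bigl(X+\frac{-13+5\sqrt{17}}2\Bigr).
\]
\end{proposition}

\begin{proof}
This is contained in \cite[Corollary 5.1, Lemma 6.1 and the proof of Theorem 2]{FS}. The scaling used there allows $a,b,c$ to generate the square of an ideal. That ideal is principal, and dividing $a,b,c$ by the square of a generator does not change the isomorphism class of $E_0$.
\end{proof}

\begin{lemma}\label{distinct}
The images of $A,B,C$ in $\F_9$ are non-zero and pairwise distinct.
\end{lemma}

\begin{proof}
With $T=X+i$, the reduction of $E$ at $\Fq_3$ is $Y^2=(T-i)(T^2-1)$. The right side vanishes at $T=\pm1,i$. It is a non-zero square at $T=0,-i,\pm1-i$, and a non-square at $T=\pm1+i$. So the reduction has $12$ points, and $a_{\Fq_3}(E)=-2$.

If $3\mid ABC$, then $E_0$ has multiplicative reduction at $\Fq_3$. Comparing traces of Frobenius in Proposition~\ref{modular-17} gives $-2\equiv\pm10\pmod p$, which is false.

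If two of $A,B,C$ agree in $\F_9$, then all three do, since $A+B+C=0$. Then $E_0$ reduces to $Y^2=X^3-A^2X$, a quadratic twist of $Y^2=X^3-X$. The latter curve has trace $0$ over $\F_3$, hence trace $-6$ over $\F_9$. We get $-2\equiv\pm6\pmod p$, which is again false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-17}]
Let $\epsilon$ be the image of $ab/c^2$ in $\F_9^\times$. By Lemma~\ref{distinct} and Lemma~\ref{norm} below, $1-\epsilon$ and $1-\epsilon^p$ are non-zero squares. Since $\epsilon^8=1$,
\[
1-\epsilon^p=
\begin{cases}
(1-\epsilon^{-1})^3&\text{if }p\equiv5\pmod8,\\
1-\epsilon^{-1}&\text{if }p\equiv7\pmod8.
\end{cases}
\]
So $1-\epsilon^{-1}$ is a non-zero square, and therefore so is $\epsilon=-(1-\epsilon)/(1-\epsilon^{-1})$. Thus $ab$ is a square in $\F_9$. The conclusion of Lemma~\ref{distinct} is symmetric in $a,b,c$, so $ac$ and $bc$ are squares as well.

It follows that $A/C$ and $B/C$ reduce to distinct elements of $\{\pm1,\pm i\}$ with sum $-1$. But two distinct elements of this set have sum $0$ or $\pm1\pm i$.
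\end{proof}

\section{A constraint at 3 using norms}

\begin{lemma}\label{norm}
Let $K$ be a real quadratic field in which $3$ is inert, and let $p$ be an odd prime. Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{fermat} with $a^p\not\equiv b^p\pmod3$. Then
\[
\delta=c^2-ab\qquad\text{and}\qquad D=c^{2p}-(ab)^p
\]
are non-zero squares modulo $3$.
\end{lemma}

\begin{proof}
With $A=a^p$ and $B=b^p$, we have
\[
D=A^2+AB+B^2\equiv(A-B)^2\not\equiv0\pmod3.
\]
This proves the claim for $D$, and shows that $D$ is totally positive. Since $z\mapsto z^p$ is increasing on the real line, $\delta$ is totally positive too.

Let $\Fq$ be a prime dividing $\delta$. Then $\Fq\mid D$, so $\Fq\nmid3$. If $\Fq$ divided $B$, it would divide $A$ and then $c$, against primitivity. So $A/B$ is a root of $T^2+T+1$ in $\calO_K/\Fq$, and has order $3$ there. Hence $N(\Fq)\equiv1\pmod3$.

Being positive, $N_{K/\Q}(\delta)$ is a product of such numbers $N(\Fq)$, so it is $1$ modulo $3$. The norm from $\F_9$ to $\F_3$ is $z\mapsto z^4$. Therefore $\delta^4=1$ in $\F_9$, which means that $\delta$ is a non-zero square.
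\end{proof}

\end{document}
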